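# ADHM Construction of Noncommutative U(1) Instantons without the Finite-Action Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Liouville theorem for $U(1)$ Yang–Mills fields on noncommutative $\mathbb R^4$. If the field strength is sufficiently small at infinity, it converges to a constant, and the difference has finite action. No decay or integrability is assumed. Anti-self-dual $U(1)$ fields with small field strength at infinity are therefore in one-to-one correspondence with pairs consisting of a constant background and finite-dimensional ADHM data. The statement is special to $U(1)$: we construct an anti-self-dual $U(2)$ field whose field strength vanishes at infinity and whose action is infinite.

## 1 Introduction

The anti-self-dual (ASD) Yang–Mills equation has many local solutions, and their classification begins with a condition at infinity. The usual condition is finiteness of the action. Under it, the Atiyah–Drinfeld–Hitchin–Manin (ADHM) construction [1] reduces the equation to one for finite matrices, which can be recovered from the Dirac zero modes [2].

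Nekrasov and Schwarz [3] extended the construction to noncommutative (NC) space, where it produces instantons even for $U(1)$. Its completeness was discussed in [3, 4] and proved by Maeda and Sako for formal deformations of commutative instantons [6]. Hamanaka and Nakatsu [7] reported the one-to-one correspondence in the operator formalism, together with a formula for the instanton number. These works start from fields of finite action or prescribed decay. Likewise, Schwarz [5] requires the potential to approach a pure gauge faster than $|x|^{-1}$, and Bhattacharya and Kontsevich [8] propose trace-class curvature as the boundary condition.

In this paper we show that for $U(1)$ the finiteness of the action follows from the field equation. We measure the field strength $F$ at infinity by its essential norm $\|F\|_e$, that is, its norm modulo compact operators. Thus $\|F\|_e=0$ says that $F$ tends to zero, with no rate. The NC parameter $\theta$ is invertible throughout, and precise definitions are in Section 2.

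**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(\theta)>0$ with the following property. For every $U(1)$ Yang–Mills field with $\|F\|_e<\varepsilon_0$, there is a constant two-form $\beta$ such that $F-\beta$ and all its covariant derivatives are $O(|x|^{-b})$ for every $b<3$. In particular, $\sum\mathrm{Tr}\,(F_{\mu\nu}-\beta_{\mu\nu})^2<\infty$.*

**Theorem 2.** *Gauge equivalence classes of ASD $U(1)$ fields with $\|F\|_e<\varepsilon_0$ correspond one-to-one to the following pairs:*

- *a constant ASD two-form $\beta$ with $\max|\beta_{\mu\nu}|<\varepsilon_0$;*
- *a $U(k)$-orbit of $U(1)$ ADHM data, of some finite size $k\ge0$, for the parameter $(\theta^{-1}-\beta)^{-1}$.*

*In particular, every ASD $U(1)$ field with compact field strength is a Nekrasov–Schwarz instanton.*

**Theorem 3.** *Let $\theta$ be ASD.*

*(a) There is an ASD $U(1)$ field with bounded $F$ such that $F-\beta$ has infinite action for every constant $\beta$.*

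*(b) There is an ASD $U(2)$ field with compact $F$ and infinite action.*

On commutative space, Theorem 1 is the Liouville theorem for harmonic functions. The NC equation is nonlinear, and the proof has to distinguish $U(1)$ from $U(2)$. We do this with the zero mode of a point-probe Dirac operator, an object used in matrix geometry [9, 10]. The expectation value of $F$ in this mode satisfies the commutative Maxwell equation up to a small multiple of its own gradient.

Section 3 proves Theorem 1. Section 4 proves Theorem 2; once the decay is known, its algebra follows Corrigan and Goddard [2]. Section 5 proves Theorem 3.

## 2 Gauge Fields on Noncommutative Space

### 2.1 Operator formalism

Let $[x^\mu,x^\nu]=i\theta^{\mu\nu}$ act irreducibly on the Fock space $\mathcal H_0$. Put $\omega=-\theta^{-1}$ and $p=\omega x$. Then $\partial_\mu=i[p_\mu,\cdot\,]$ and $[p_\mu,p_\nu]=i\omega_{\mu\nu}$.

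A *field* consists of four symmetric operators $X_\mu$ preserving a dense subspace $\mathcal S$ of a Hilbert space $\mathcal H$. We write
$$[X_\mu,X_\nu]=iG_{\mu\nu},\qquad G=\omega+F,\qquad \nabla_\mu=i[X_\mu,\cdot\,],\qquad L=\nabla_\mu\nabla_\mu .$$
An operator $u$ is *smooth* if all $\nabla^ju$, $j\ge0$, are bounded. We require the following.

- $F$ is smooth.
- $K=\sum X_\mu^2$ is essentially self-adjoint with compact resolvent.
- $\mathcal S$ is the space of $C^\infty$-vectors of $K$.

Gauge equivalence is unitary equivalence. For $y\in\mathbb R^4$, let
$$Y=X-\omega y,\qquad K_y=\sum Y_\mu^2,\qquad D_y=\gamma_\mu Y_\mu,\qquad D_y^2=K_y+\tfrac i2\gamma_\mu\gamma_\nu G_{\mu\nu},\tag{2.1}$$
where $\gamma_\mu$ are the Hermitian Dirac matrices. The chiral index of $D_y$ is independent of $y$. We call $X$ a *$U(N)$ field* if this index is $\pm N$.

This is a gauge-invariant form of the usual notion. Indeed, $X=p\otimes1_N+A$ is a $U(N)$ field for every smooth Hermitian $A$, because a bounded perturbation does not change the index.

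The Yang–Mills equation is $\nabla_\mu F_{\mu\nu}=0$. The ASD equation $F^+=0$ implies it. We have $[\nabla_\mu,\nabla_\nu]u=-i[F_{\mu\nu},u]$. Together with the Bianchi identity, this gives for a Yang–Mills field
$$L\nabla^jF=\sum_{i=0}^j[\nabla^iF,\nabla^{j-i}F],\tag{2.2}$$
where each bracket denotes a universal linear combination of commutators of components.

We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm, $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\|F\|_e=\max\|F_{\mu\nu}\|_e$. **Constants $C$ depend only on $\omega$.** Constants implied by $\lesssim$ and $O(\cdot)$ may also depend on the field and on the operators considered.

### 2.2 Decay classes and the Weyl transformation

Put $\rho=(1+K)^{1/2}$, and let $\mathcal H^s$ be the Sobolev scale with norms $\|\rho^sh\|$. We use the following standard facts of commutator calculus [11, 12].

- Real linear combinations of the $X_\mu$, and $D_y$, are essentially self-adjoint.
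- For integers $n\ge0$, the norm of $\mathcal H^n$ is equivalent to $\sum\|q(X)h\|$, summed over monomials of degree at most $n$. The constants depend only on bounds for the $\nabla^jG$.
- $\nabla^j(\rho^s)$ maps $\mathcal H^t$ to $\mathcal H^{t-s}$.

For an operator from a field $X'$ to a field $X$, put $\nabla_\mu u=i(X_\mu u-uX'_\mu)$. We write $u\in\mathcal O(a)$ if every $\nabla^ju$ raises the Sobolev index by $b$, for all $b<a$. By commutation and interpolation, it suffices that all $\rho^b\nabla^ju$ be bounded. The decay asserted in Theorem 1 means $F-\beta\in\mathcal O(3)$.

These classes are stable under adjoints, and $\mathcal O(a)\mathcal O(a')\subset\mathcal O(a+a')$. Elements of $\mathcal O(a)$ are compact if $a>0$. On $\mathcal H_0$, the theorems of Calderón–Vaillancourt and Beals [13] identify $\mathcal O(a)$ with the Weyl symbols all of whose derivatives are $O(\langle x\rangle^{-b})$ for every $b<a$.

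### 2.3 Localized families

A family of vectors $h_y$ is *localized* if $\|q(Y)h_y\|$ is bounded in $y$ for each monomial $q$. Such a family satisfies
$$\|(1+K_z)^sh_y\|\lesssim\langle y-z\rangle^{2s},\qquad s\in\mathbb R.\tag{2.3}$$
For positive integers $s$, expand $X-\omega z=Y+\omega(y-z)$. For negative integers, write each linear factor in the expansion of the scalar $|\omega(y-z)|^{2|s|}$ as $(X-\omega z)_\mu-Y_\mu$, keeping the $Y$'s on the right. Interpolation gives the other cases.

It follows that $h_y\to0$ weakly as $y\to\infty$, and that $\langle y\rangle^{-s}\rho^sh_y$ is localized. Also $(1+K_z)^{-1/2}\to0$ strongly as $z\to\infty$.

Let $\Pi_y=(Y_1+i)\cdots(Y_4+i)$. Integrate in the variables $(\omega y)_\mu$ one at a time, starting with the outermost factor. This gives
$$\int\|\Pi_y^{-1}h\|^2dy=C\|h\|^2,\qquad \int\|u\Pi_y^{-1}\|_2^2\,dy=C\|u\|_2^2,\tag{2.4}$$
and hence
$$\int\|uh_y\|^2dy\le C\sup_y\|\Pi_yh_y\|^2\,\|u\|_2^2.\tag{2.5}$$
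For $u$ of rank one, (2.5) is a Bessel inequality. It implies, for localized families $h_y,h'_y$,
$$\int\langle y\rangle^{-a}|h_y\rangle\langle h'_y|\,dy\in\mathcal O(a).\tag{2.6}$$

## 3 Coherent States and Origin of the Finite Action

In this section $X$ is a $U(1)$ Yang–Mills field with $\|F\|_e<\varepsilon$. We impose finitely many smallness conditions on $\varepsilon$, each depending only on $\omega$. They determine $\varepsilon_0$.

### 3.1 The zero mode at infinity

**Lemma 1.** *$\|\nabla^jF\|_e\le C\varepsilon$ for $j\le2$.*

*Proof.* We use Bernstein's method. Put $m_j=\|\nabla^jF\|_e$ and assume the bound up to order $j$. Let $u=|\nabla^jF|^2+|\nabla^{j+1}F|^2$ be the sum of the squares of the components. Choose a state $\tau$ which vanishes on compact operators and has $\tau(u)=\|u\|_e$.

The function $\tau(e^{itX_\mu}ue^{-itX_\mu})$ is maximal at $t=0$, so $\tau(Lu)\le0$. The Leibniz rule and (2.2) then give
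$$\tau(|\nabla^{j+1}F|^2)\le Cm_{j+1}(\varepsilon m_{j+1}+\varepsilon^2)+C\varepsilon^3 .$$
Thus $m_{j+1}^2\le\tau(u)\le C\varepsilon^2+Cm_{j+1}(\varepsilon m_{j+1}+\varepsilon^2)$. For small $\varepsilon$ this is the required bound. ∎

**Lemma 2.** *There is $R$ such that, for $|y|\ge R$, the kernel of $D_y$ is spanned by a unit vector $\psi_y$, and*
$$\|h\|\le C\|D_yh\|\qquad(h\perp\psi_y).\tag{3.1}$$
*The family $\psi_y$ is localized, $\|\Pi_y\psi_y\|\le C$, and $\|F\psi_y\|\le C\varepsilon$.*

*Proof.* Use orthonormal coordinates in which $\omega$ is block diagonal with $\omega_{12}=b_1>0$ and $\omega_{34}=b_2>0$. Since $(Y_1+iY_2)^\dagger(Y_1+iY_2)\ge0$, and likewise for $Y_3,Y_4$, we have
$$K_y\ge b_1+b_2+F_{12}+F_{34}.$$
On one chirality, $\frac i2\gamma_\mu\gamma_\nu\omega_{\mu\nu}$ has eigenvalues $\pm(b_1-b_2)$. Choose $t>0$ with $(1-t)(b_1+b_2)-|b_1-b_2|\ge t$. On that chirality,
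$$D_y^2\ge t(1+K_y)+B,$$
where $B$ is independent of $y$ and $\|B\|_e\le C\varepsilon$. Since $(1+K_y)^{-1/2}\to0$ strongly, $D_y^2\ge t/2$ on this chirality for large $|y|$. The nonzero spectra on the two chiralities coincide, and the index is $\pm1$. This proves the statement about the kernel and (3.1).

By (2.1),
$$\sum\|Y_\mu h\|^2\le\|D_yh\|^2+C\|h\|\,\|Gh\|.\tag{3.2}$$
Take $h=q(Y)\psi_y$. Then $D_yh=[D_y,q(Y)]\psi_y$ is a sum of terms $\gamma\,(\nabla^iG)\,q'(Y)\psi_y$ with $i+\deg q'<\deg q$. Induction shows that $\psi_y$ is localized.

All $q(Y)\psi_y$ therefore tend weakly to zero. In the upper limit $y\to\infty$ we may repeat the induction with essential norms in place of norms. Lemma 1 then bounds the moments up to degree four by $C$. Enlarging $R$ gives the last two assertions. ∎

Every complex line bundle on $\{|y|\ge R\}\simeq S^3$ is trivial, so we choose $\psi_y$ smooth in $y$. Integrals involving $\psi_y$ are taken over $|y|\ge R$.

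### 3.2 Symbols

For a smooth operator $u$, put $\sigma_u(y)=\langle\psi_y,u\psi_y\rangle$. The vector $(u-\sigma_u)\psi_y$ is orthogonal to $\psi_y$, and $D_y$ maps it to $-i\gamma_\mu(\nabla_\mu u)\psi_y$. Hence
$$\|(u-\sigma_u(y))\psi_y\|\le C\|(\nabla u)\psi_y\|.\tag{3.3}$$
This inequality is where the gauge group $U(1)$ is essential.

Next, $D_y\partial_\nu\psi_y=\gamma_\mu\omega_{\mu\nu}\psi_y$ and $D_yY_\nu\psi_y=i\gamma_\mu G_{\mu\nu}\psi_y$. Therefore
$$(Y_\nu-i\partial_\nu)\psi_y=c_\nu\psi_y+\eta_\nu,\qquad \eta_\nu\perp\psi_y,\qquad D_y\eta_\nu=i\gamma_\mu F_{\mu\nu}\psi_y.\tag{3.4}$$
Here $c_\nu(y)$ is real and $\|\eta_\nu\|\le C\|F\psi_y\|$.

Let $u$ be Hermitian and put $h=(u-\sigma_u)\psi_y$. Then $\sigma_{\nabla_\nu u}=2\,\mathrm{Re}\,\big(i\langle Y_\nu\psi_y,h\rangle\big)$ and $\partial_\nu\sigma_u=2\,\mathrm{Re}\langle\partial_\nu\psi_y,h\rangle$. By (3.3) and (3.4),
$$|\sigma_{\nabla_\nu u}-\partial_\nu\sigma_u|\le C\|F\psi_y\|\,\|(\nabla u)\psi_y\|.\tag{3.5}$$

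Put $f=\sigma_F$, extended smoothly to a bounded two-form on $\mathbb R^4$. Put $m(y)=\|(\nabla F)\psi_y\|$ and $Qf=(df,d^*f)$. The Yang–Mills equation, the Bianchi identity and (3.5) give, for $|y|\ge R$,
$$|Qf|\le C\|F\psi_y\|\,m\le C\varepsilon m,\qquad |\sigma_{\nabla F}-\partial f|\le C\varepsilon m,\qquad|\partial f|\le Cm.\tag{3.6}$$
To close these inequalities we must bound $m$ by $\partial f$.

### 3.3 From symbols to operators

**Lemma 3.** *For $s>1$, $\|(1+K_z)^{-s}\|_2$ is bounded in $z$. There is a finite-rank operator $E$ with range in $\mathcal S$ such that every smooth Hilbert–Schmidt operator $u$ satisfies*
$$\|u\|_2\le C\big(\|\sigma_u\|_{L^2}+\|\nabla u\|_2+\|uE\|_2\big).\tag{3.7}$$

*Proof.* In the coordinates of Lemma 2, let
$$g(\ell)=g_0\exp\!\big(-\tfrac{b_1}4(\ell_1^2+\ell_2^2)-\tfrac{b_2}4(\ell_3^2+\ell_4^2)\big),$$
where the spinor $g_0\ne0$ is annihilated by $\gamma_2-i\gamma_1$ and $\gamma_4-i\gamma_3$. Then $\gamma_\mu(i\partial_\mu-\frac12\omega_{\mu\nu}\ell_\nu)g=0$. Define
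$$W_y=\int g(\ell)\otimes e^{i\ell\cdot Y}d\ell:\ \mathcal H\to\mathbb C^4\otimes\mathcal H .$$
By Plancherel's theorem we can normalize $g_0$ so that $\int W_y^\dagger W_y\,dy=1$.

Duhamel's formula gives
$$Y_\mu e^{i\ell\cdot Y}=\Big(-i\frac{\partial}{\partial\ell_\mu}-\ell_\nu\int_0^1(1-t)\,e^{it\ell\cdot X}G_{\mu\nu}e^{-it\ell\cdot X}dt\Big)e^{i\ell\cdot Y}.$$
Repeated integration by parts shows that all $q(Y)W_y$ and $W_yq(Y)$ are bounded uniformly in $y$. In particular, $W_y$ is compact and $W_y^\dagger\psi_y$ is localized.

In $D_yW_y$, the contribution of the constant part $\omega$ of $G$ cancels by the choice of $g$. The remainder is linear in $F$. Plancherel's theorem then shows that $\int(D_yW_y)^\dagger D_yW_y\,dy$ has essential norm at most $C\varepsilon^2$.

Split $W_yh$ into its component along $\psi_y$ and the orthogonal component, and apply (3.1) to the latter. The region $|y|\le R$ contributes a compact operator. For small $\varepsilon$, approximation of the compact terms by finite-rank ones gives
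$$\tfrac12\le\int W_y^\dagger|\psi_y\rangle\langle\psi_y|W_y\,dy+EE^\dagger .$$
Thus every bounded $u$ satisfies
$$\tfrac12\|u\|_2^2\le\int\|uW_y^\dagger\psi_y\|^2dy+\|uE\|_2^2 .$$
With (2.3), this proves the first assertion.

For the second, write $uW_y^\dagger\psi_y=W_y^\dagger u\psi_y+[u,W_y^\dagger]\psi_y$. We have $\|W_y\|\le C$ and $\|[u,e^{i\ell\cdot X}]\|_2\le|\ell|\,\|\nabla u\|_2$. By Plancherel's theorem, $\int\|[u,W_y^\dagger]\|_2^2\,dy\le C\|\nabla u\|_2^2$. Finally, (3.3) and (2.5) give
$$\int\|u\psi_y\|^2dy\le\|\sigma_u\|_{L^2}^2+C\|\nabla u\|_2^2 .\qquad∎$$

In particular, elements of $\mathcal O(a)$ are Hilbert–Schmidt for $a>2$. We now localize (3.7) with the weights
$$w_z=(1+K_z/\Lambda^2)^{-4},\qquad \kappa(y)=(1+|\omega y|^2/\Lambda^2)^{-4}.$$

**Lemma 4.** *Fix $\Lambda$ sufficiently large, depending on the field.*

*(i) Every smooth $u$ satisfies*
$$\int\kappa(y-z)^2\|u\psi_y\|^2dy\le C\|uw_z\|_2^2,\tag{3.8}$$
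$$\|uw_z\|_2^2\le C\int\kappa(y-z)^2|\sigma_u(y)|^2dy+C\|(\nabla u)w_z\|_2^2+O(\langle z\rangle^{-16}).\tag{3.9}$$

*(ii) If $u$ is the collection of components of $\nabla F$, or of $F-\beta$ with $\beta$ constant, then (3.9) holds without the term containing $\nabla u$.*

*(iii) Let $a>0$. If $u$ is smooth and Hermitian and $\|uw_z\|_2\lesssim\langle z\rangle^{-b}$ for all $b<a$, then $u\in\mathcal O(a)$.*

*Proof.* Write $w=w_z$ and $\tilde u=uw$. The operator $w^{-1}$ is a polynomial of degree eight in $(X-\omega z)/\Lambda$. Its commutator with $X_\mu$ or with a smooth operator has lower degree and carries a factor $\Lambda^{-1}$. Hence, uniformly in $z$,
$$\|w^{-1}\nabla^jw\|=O(\Lambda^{-1})\quad(j\ge1),\qquad\|w^{-1}Fw-F\|=O(\Lambda^{-1}).\tag{3.10}$$
By Lemma 3, all $\|\nabla^j\tilde u\|_2$ are bounded in $z$.

(i) With $d=\omega(y-z)$ we have
$$\frac{\Lambda^2+K_z}{\Lambda^2+|d|^2}=1+\frac{2d\cdot Y+K_y}{\Lambda^2+|d|^2}.$$
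Thus $\kappa(y-z)w^{-1}\psi_y=\psi_y+h_y$ with $\|\Pi_yh_y\|=O(\Lambda^{-1})$. Consequently
$$\kappa(y-z)\,u\psi_y=\tilde u(\psi_y+h_y).$$
By (2.5), this gives (3.8) and
$$\|\sigma_{\tilde u}-\kappa(\cdot-z)\sigma_u\|_{L^2}=O(\Lambda^{-1})\|\tilde u\|_2 .$$
Apply (3.7) to $\tilde u$ and absorb the terms of order $\Lambda^{-1}$. Since $\|\tilde uE\|_2\lesssim\langle z\rangle^{-8}$ by (2.3), we obtain (3.9).

(ii) In both cases (2.2) has the form $Lu=[F,u]$. Write $F=F_0+F_1$, where $\|F_0\|\le2\varepsilon$ and $F_1$ is Hermitian of finite rank with range in $\mathcal S$. Both $F_1\tilde u$ and $\tilde uF_1$ have Hilbert–Schmidt norm $O(\langle z\rangle^{-8})$. By (3.10), for large $\Lambda$,
$$\|L\tilde u\|_2\le C\varepsilon\big(\|\tilde u\|_2+\|\nabla\tilde u\|_2\big)+O(\langle z\rangle^{-8}).$$
Since $\|\nabla\tilde u\|_2^2\le\|\tilde u\|_2\|L\tilde u\|_2$, it follows that
$$\|\nabla\tilde u\|_2\le C\sqrt\varepsilon\,\|\tilde u\|_2+O(\langle z\rangle^{-8}).$$
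The gradient term in (3.7) can therefore be absorbed.

(iii) The inequalities $\|\nabla^j\tilde u\|_2^2\le C\|\nabla^{j-1}\tilde u\|_2\|\nabla^{j+1}\tilde u\|_2$ and (3.10) give $\|w_z\nabla^ju\|\lesssim\langle z\rangle^{-b}$ for all $j$ and all $b<a$.

Now $u\Pi_y$ is a sum of terms $q(Y)\nabla^ju$. The argument for (2.3) gives $\|W_y\rho^bq(Y)w_y^{-1}\|\lesssim\langle y\rangle^b$. Hence $W_y\rho^bu\Pi_y$ is bounded uniformly in $y$. By (2.4),
$$\|\rho^buh\|^2=\int\|W_y\rho^buh\|^2dy\lesssim\int\|\Pi_y^{-1}h\|^2dy\lesssim\|h\|^2 .$$
The same argument applies to $\nabla^ju$. ∎

### 3.4 Proof of Theorem 1

For $0<\delta\le1$, consider the weights
$$\Omega_1=\langle y/\Lambda\rangle^{-3}\langle\delta y/\Lambda\rangle^{-2},\qquad\Omega_2=\langle y/\Lambda\rangle^{3}\langle\delta y/\Lambda\rangle^{-6}.$$
Each satisfies $\Omega(y)\le C\langle(y-z)/\Lambda\rangle^9\,\Omega(z)$ and $\Omega\le\langle y\rangle^3$. Thus $C^{-1}\Lambda^4\Omega\le\kappa^2*\Omega\le C\Lambda^4\Omega$.

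Apply (3.8) and Lemma 4(ii) to $u=\nabla F$, and integrate against $\Omega(z)\,dz$. By (3.6),
$$\int m^2\Omega\le C\int(|\partial f|^2+\varepsilon^2m^2)\,\Omega+O(1).$$
Provided $\int m^2\Omega$ is finite, we conclude that
$$\int m^2\Omega\le C\int|\partial f|^2\Omega+O(1),\qquad\int|Qf|^2\Omega\le C\varepsilon^2\int|\partial f|^2\Omega+O(1),\tag{3.11}$$
uniformly in $\delta$.

*Step 1: a first integral bound.* The weight $\Omega_1$ is integrable and $m$ is bounded, so (3.11) applies. Plancherel's theorem for the form $\Omega_1^{1/2}f$ gives
$$\int|\partial f|^2\Omega_1\le C\int|Qf|^2\Omega_1+C\int|f|^2\,|\partial\Omega_1^{1/2}|^2 .$$
The last integrand is $O(\langle y\rangle^{-5})$ uniformly in $\delta$. Absorb the first term on the right using (3.11), and let $\delta\to0$. We obtain $\int m^2\langle y\rangle^{-3}<\infty$.

*Step 2: a growing weight.* By Step 1, (3.11) now applies to $\Omega_2$. We use the theorem of Coifman and Fefferman [14]: Riesz transforms are bounded on $L^2(\Omega\,dy)$, with a bound depending only on the supremum over balls of $\mathrm{avg}(\Omega)\,\mathrm{avg}(\Omega^{-1})$.

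For $\Omega_2$ this supremum is bounded independently of $\delta$ and $\Lambda$. Indeed, $\Omega_2$ is radial and
$$(r/s)^{-3}\le\Omega_2(r)/\Omega_2(s)\le(r/s)^3\qquad(r\ge s).$$
Since $3<4$, this bounds the product of averages on balls centred at the origin. Any other ball either lies in such a ball of comparable radius, or $\Omega_2$ is comparable to a constant on it.

For compactly supported forms, $\partial f$ is obtained from $Qf$ by products of Riesz transforms. Cutting off our bounded $f$ at radius $t$ causes an error $O(t^{-1})$ for fixed $\delta$. Hence
$$\int|\partial f|^2\Omega_2\le C\int|Qf|^2\Omega_2 .$$
We absorb again and let $\delta\to0$. This gives
$$\int m^2\langle y\rangle^3dy<\infty .$$

*Step 3: the constant $\beta$.* Lemma 4(ii) now gives $\|(\nabla F)w_z\|_2\lesssim\langle z\rangle^{-3/2}$. Since $w_z^{-1}\psi_z$ is bounded,
$$|\partial f(z)|\le Cm(z)\lesssim\langle z\rangle^{-3/2}.\tag{3.12}$$
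Thus $f=\beta+O(\langle y\rangle^{-1/2})$ for a constant $\beta$ with $|\beta_{\mu\nu}|\le\|F\|_e$. By Lemma 4(ii) and (iii), $F-\beta$ is compact.

The matrix $\omega+\beta$ is invertible for small $\varepsilon$. We keep $X$ fixed and replace $(\omega,F)$ by $(\omega+\beta,F-\beta)$. The new $F$ has essential norm zero, so all the preceding results apply to it, and now $f\to0$.

*Step 4: the decay rate.* Suppose $\|Fw_z\|_2\lesssim\langle z\rangle^{-a}$ with $0\le a<5/2$. This holds for $a=0$. By (3.6) and (3.12), $|Qf|\lesssim\langle y\rangle^{-a-3/2}$.

Since $f\to0$, it is the convolution of $Qf$ with a kernel of size $|y|^{-3}$. Hence $|f|\lesssim\langle y\rangle^{-a-1/2}$, and Lemma 4(ii) improves $a$ to $a+\frac12$. Iteration reaches every exponent below $3$. By Lemma 4(iii), $F\in\mathcal O(3)$, and so $F$ is Hilbert–Schmidt. ∎

## 4 ADHM Construction of $U(1)$ Fields

Let $X$ be an ASD $U(1)$ field with $\|F\|_e<\varepsilon_0$. The constant $\beta$ is ASD, and it is determined by the compactness of $F-\beta$. We absorb it into $\omega$ as above. From now on $\theta$, $x$, $p$ and $\mathcal H_0$ refer to the new $\omega$, and $F\in\mathcal O(3)$.

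We first recall the construction [3, 7]. Let $e_\mu=(-i\sigma_a,1_2)$ and $\bar e_\mu=e_\mu^\dagger$. The antisymmetric part of $\bar e_\mu e_\nu$ is self-dual, and that of $e_\mu\bar e_\nu$ is ASD. For a $2\times2$ matrix $A$,
$$e_\mu A\bar e_\mu=\bar e_\mu Ae_\mu=2\,\mathrm{tr}_2A,\qquad\mathrm{tr}_2(Ae_\mu)\,\bar e_\mu=2A,\qquad e_\mu\bar e_\nu e_\mu=-2e_\nu.\tag{4.1}$$

*ADHM data* consist of Hermitian $k\times k$ matrices $T_\mu$ and a row $S\in\mathbb C^{2k}$ such that $M=\Delta^\dagger\Delta$ commutes with the $e_\mu$, where
$$\Delta=\begin{pmatrix}S\\ \hat x\end{pmatrix},\qquad\hat x=e_\mu(x^\mu-T_\mu).$$
In complex coordinates adapted to $\theta$, with $S=(I^\dagger,J)$, the condition reads
$$[B_1,B_1^\dagger]+[B_2,B_2^\dagger]+II^\dagger-J^\dagger J=\zeta,\qquad[B_1,B_2]+IJ=0.\tag{4.2}$$
Here $\zeta=0$ exactly when $\omega^+=0$.

The elliptic operator $M$ is invertible, because a null vector would give a finite-dimensional subspace of $\mathcal H_0$ invariant under all $x^\mu$. The projection $P=1-\Delta M^{-1}\Delta^\dagger$ equals $\mathrm{diag}(1,0_{2k})$ modulo $\mathcal O(1)$. The *ADHM field* is the $U(1)$ field $X'_\mu=Pp_\mu P$ on the range of $P$. Its field strength
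$$F'_{\mu\nu}=iP[\partial_\mu P,\partial_\nu P]P=iP\big(\partial_\mu\Delta\,M^{-1}\partial_\nu\Delta^\dagger-\partial_\nu\Delta\,M^{-1}\partial_\mu\Delta^\dagger\big)P\tag{4.3}$$
is ASD and compact.

### 4.1 A gauge at infinity

**Lemma 5.** *There is a smooth $U:\mathcal H_0\to\mathcal H$ with $\nabla U\in\mathcal O(2)$, such that $U^\dagger U-1$ and $UU^\dagger-1$ lie in $\mathcal O(1)$.*

*Proof.* By (3.4) and the induction based on (3.2), $\langle y\rangle^b\eta_\nu$ is localized for $b<3$. We have $[Y_\mu-i\partial_\mu,Y_\nu-i\partial_\nu]=i(F-\omega)_{\mu\nu}$. Taking the expectation value in $\psi_y$ gives
$$\partial_\mu c_\nu-\partial_\nu c_\mu=\omega_{\mu\nu}-f_{\mu\nu}+2\,\mathrm{Im}\langle\eta_\mu,\eta_\nu\rangle .$$
Thus $d(c+\frac12\omega y)=O(|y|^{-b})$ for $b<3$. Radial integration from infinity gives a primitive of this two-form which is $O(|y|^{1-b})$. The region $|y|\ge R$ is simply connected, so a change of the phase of $\psi_y$ makes $c+\frac12\omega y$ equal to that primitive. Then
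$$i\partial_\nu\psi_y=(X-\tfrac12\omega y)_\nu\psi_y+r_\nu,\tag{4.4}$$
where $\langle y\rangle^br_\nu$ is localized for $b<2$.

For a Schwartz vector $v\in\mathcal H_0$, the localized family $v_y=e^{-iy\cdot p}v$ satisfies (4.4) with $p$ in place of $X$ and no remainder. Let $\vartheta$ be a cut-off function supported in $|y|>R$ and equal to one near infinity. For a spinor component $\alpha$, put
$$U_{v,\alpha}=\int\vartheta(y)\,|\psi^\alpha_y\rangle\langle v_y|\,dy .$$
Integration by parts and (2.6) give
$$\nabla_\nu U_{v,\alpha}=\int|(\partial_\nu\vartheta)\psi_y^\alpha-i\vartheta r^\alpha_\nu\rangle\langle v_y|\,dy\in\mathcal O(2).$$

Some $U_{v,\alpha}$ is not compact. Otherwise, for all Schwartz vectors $v,v'$, the expression
$$\sum_\alpha\langle\psi^\alpha_z,U_{v,\alpha}v'_z\rangle=\int\vartheta(z+\ell)\,g_z(\ell)\,\langle v_\ell,v'\rangle\,d\ell,\qquad g_z(\ell)=e^{\frac i2\ell\cdot\omega z}\langle\psi_z,\psi_{z+\ell}\rangle,$$
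would tend to zero as $z\to\infty$. We have $|g_z|\le1$ and $g_z(0)=1$, and by (4.4) the $g_z$ are locally equicontinuous. A subsequence therefore has a bounded continuous limit which is not zero. This limit would annihilate the functions $\ell\mapsto\langle v_\ell,v'\rangle$, whose span is dense in the Schwartz space. That is a contradiction.

Take a noncompact $U=U_{v,\alpha}$. The Weyl symbol of $U^\dagger U$ has gradient in $\mathcal O(2)$, so $U^\dagger U$ is a constant modulo $\mathcal O(1)$. The constant is nonzero, and we rescale it to one.

By (3.5), $\sigma_{UU^\dagger}=\lambda+O(|y|^{-b})$ for a constant $\lambda$ and all $b<1$. Lemma 4(i) and (iii) give $UU^\dagger-\lambda\in\mathcal O(1)$. Since $UU^\dagger U-U$ is compact, $\lambda=1$. ∎

### 4.2 Laplace and Dirac equations

We call operators $\mathcal H_0\to\mathcal H$ *sections*. On sections, $[\nabla_\mu,\nabla_\nu]\phi=-iF_{\mu\nu}\phi$.

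**Lemma 6.** *For each section $g\in\mathcal O(3)$ there is a unique section $\phi\in\mathcal O(1)$ with $L\phi=-g$.*

*Proof.* For a section $\phi$, put $n_j(y)=\|(\nabla^j\phi)v_y\|$. Differentiation in $y$ of $\langle v_y,Av_y\rangle$ amounts to differentiation of $A$. Hence
$$\partial^2n_0^2=2n_1^2+2\,\mathrm{Re}\langle\phi v_y,(L\phi)v_y\rangle,\qquad|\partial n_0|\le n_1.\tag{4.5}$$
If $L\phi=0$ and $\phi\in\mathcal O(1)$, then $n_0^2$ is subharmonic and tends to zero. This proves uniqueness.

For $0<t\le1$, let $\phi_t=(t-L)^{-1}g$ in the space of Hilbert–Schmidt sections. All its derivatives are Hilbert–Schmidt. For $\phi_t$, (4.5) gives Kato's inequality $(t-\partial^2)n_0\le\|gv_y\|$. Thus $n_0\lesssim\langle y\rangle^{-b}$ for $b<1$, uniformly in $t$.

Applying (4.5) to $\nabla^j\phi_t$ gives
$$2n_{j+1}^2\le\partial^2n_j^2+O\big(n_0^2+\dots+n_j^2+\langle y\rangle^{-2b}\big).$$
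Integration against cut-off functions bounds, inductively, the $L^2$ norm of each $n_j$ on the unit ball about $y$ by a multiple of $\langle y\rangle^{-b}$. The derivatives of $n_j^2$ are bounded by sums of products $n_in_l$, so the bounds also hold pointwise.

We have $Y_\mu\phi v_y=-i(\nabla_\mu\phi)v_y+\phi(p_\mu v)_y$. Therefore $\langle y\rangle^b\phi_tv_y$ is localized, uniformly in $t$. Since $\phi_t$ is a fixed multiple of $\int|\phi_tv_y\rangle\langle v_y|\,dy$, (2.6) bounds it in $\mathcal O(1)$. A weak limit as $t\to0$ is the required solution. ∎

Let $V$ be the space of two-component rows $\chi$ of sections in $\mathcal O(1)$ which solve the Dirac equation $\nabla_\mu\chi\,e_\mu=0$.

**Lemma 7.** *$V$ is finite-dimensional and contained in $\mathcal O(3)$.*

*Proof.* If $\chi\in V$ lies in $\mathcal O(a)$, then
$$\partial_\mu(U^\dagger\chi)e_\mu=(\nabla_\mu U^\dagger)\chi e_\mu\in\mathcal O(a+2).$$
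The flat Dirac kernel has size $|x|^{-3}$, so $U^\dagger\chi\in\mathcal O(\min(a+1,3))$. The same holds for $\chi=UU^\dagger\chi+(1-UU^\dagger)\chi$. Thus $V\subset\mathcal O(3)$.

The Weitzenböck formula gives $\|\nabla^j\chi\|_2\lesssim\|\chi\|_2$ on $V$. Repeating the preceding estimates from $a=0$ yields $\|\rho^{1/4}\chi\rho^{1/4}\|_2\lesssim\|\chi\|_2$. The Hilbert–Schmidt unit ball of $V$ is therefore precompact. ∎

Put $k=\dim V$. Arrange a basis into a row $\chi$ of length $2k$, normalized by
$$\int\mathrm{tr}_2(\chi^\dagger\chi)\,d^4x=\pi^21_k,\tag{4.6}$$
where the integral is that of the Weyl symbol.

A one-form $a_\mu\in\mathcal O(1)$ has zero divergence and ASD curl exactly when the two rows of $a_\mu\bar e_\mu$ lie in $V$. By (4.1), these one-forms are precisely
$$a_\mu=\chi e_\mu c,\qquad\text{with a unique column }c\in\mathbb C^{2k}.\tag{4.7}$$

We next make $U$ harmonic. Convolution with the gradient of the flat Green's function gives $\phi_0\in\mathcal O(1)$ on $\mathcal H_0$ with $\partial^2\phi_0=\partial_\mu(U^\dagger\nabla_\mu U)$. By Lemma 5, $L(U-U\phi_0)\in\mathcal O(3)$. Lemma 6 then gives a section $\xi\in U+\mathcal O(1)$ with $L\xi=0$. Applying (4.7) to $\nabla\xi$ defines a row $S$ by
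$$\nabla_\mu\xi=-\chi e_\mu S^\dagger.\tag{4.8}$$

The section $\xi$ has the following uniqueness property:
$$L\xi'=0,\quad\xi'\in\mathcal O(0),\quad\nabla\xi'\in\mathcal O(1)\quad\Longrightarrow\quad\xi'\in\mathbb C\,\xi.\tag{4.9}$$
Indeed, $\partial^2(\xi^\dagger\xi')=2\nabla_\mu\xi^\dagger\nabla_\mu\xi'\in\mathcal O(4)$. By the classical Liouville theorem, $\xi^\dagger\xi'$ is a constant $\lambda$ modulo $\mathcal O(2)$. Then $\xi'-\lambda\xi\in\mathcal O(1)$, and it vanishes by Lemma 6.

### 4.3 The ADHM data

Let $\phi\in\mathcal O(1)$ be the row solving $L\phi=-4\chi$. The one-forms $\nabla_\mu\phi+\chi e_\mu\bar e_\nu x^\nu$ have zero divergence and ASD curl. By (4.7) they equal $\chi e_\mu\bar e_\nu T_\nu$ for unique $k\times k$ matrices $T_\nu$.

Multiply this identity by $\bar e_\mu\chi^\dagger$ and integrate. The term containing $\nabla\phi$ is the divergence of an element of $\mathcal O(4)$, so it integrates to zero. We obtain
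$$\pi^2T_\nu=\int\mathrm{tr}_2(\chi^\dagger\chi)\,x^\nu\,d^4x .$$
Hence $T_\nu$ is Hermitian, and
$$\nabla_\mu\phi=-\chi e_\mu\hat x^\dagger.\tag{4.10}$$

By (4.1) and (4.10), $L(\phi\hat x)=-4\chi\hat x+2\nabla_\mu\phi\,e_\mu=0$. Also $\phi\hat x\in\mathcal O(0)$, and its gradient lies in $\mathcal O(1)$. By (4.9), $\phi\hat x=-\xi S'$ for a constant row $S'$. Differentiating this relation gives
$$\phi e_\mu=\chi e_\mu M',\qquad M'=S^\dagger S'+\hat x^\dagger\hat x .$$
Contraction with $\bar e_\mu$ yields $\phi=\chi M_0$, where $M_0=\frac12\mathrm{tr}_2M'$. Hence $\chi e_\mu(M'-M_0)=0$. The matrix $M'-M_0$ is constant, because $[x^\mu-T_\mu,x^\nu-T_\nu]$ is constant. The uniqueness in (4.7) gives $M'=M_0$.

It remains to show $S'=S$. By (4.8),
$$\partial_\mu(\xi^\dagger\chi e_\mu)=-2S\,\mathrm{tr}_2(\chi^\dagger\chi),$$
and the integral of the right side is $-2\pi^2S$. On the other hand, $\xi^\dagger\chi M_0\hat x=-\xi^\dagger\xi S'$. Since $\xi^\dagger\chi\in\mathcal O(3)$, its symbol satisfies $(\xi^\dagger\chi)(x)\,|x|^2e_\mu x^\mu\to-S'$. The flux through a large sphere therefore tends to $-2\pi^2S'$.

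Thus $S'=S$, and $(S,T)$ are ADHM data. The row $u=(\xi,\phi)$ satisfies
$$u\Delta=0,\qquad\nabla_\mu u=-\chi e_\mu\Delta^\dagger.\tag{4.11}$$

### 4.4 Proof of Theorem 2 ($\zeta\ne0$)

By (4.11), $uP=u$ and $(\nabla_\mu u)P=0$. Thus $u$ intertwines the ADHM field $X'$ with $X$.

The operators $uu^\dagger-1$ and $u^\dagger u-P$ lie in $\mathcal O(1)$ and commute with $X$ and $X'$, respectively. A nonzero eigenvalue of either would give a finite-dimensional invariant subspace. On it, the trace of $[X_\mu,X_\nu]^+=i\omega^+_{\mu\nu}$, or of the same equation for $X'$, would force $\omega^+=0$. Hence $u$ is a gauge equivalence.

For uniqueness, start from ADHM data $(S,T)$ of size $k'$. Let $u=(\xi,\phi)$ be the projection $P$, regarded as a map onto its range, and put $\chi=\phi M^{-1}$. Differentiation of $P\Delta=0$ gives (4.11). From $\partial_\mu M=2(x^\mu-T_\mu)$ and (4.1) we obtain the known identities [2, 16]
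$$\nabla_\mu\chi\,e_\mu=0,\qquad\mathrm{tr}_2(\chi^\dagger\chi)=-\tfrac14\partial^2M^{-1}.$$
Since $M^{-1}\sim|x|^{-2}1_{k'}$, these $k'$ zero modes satisfy (4.6). Moreover $L\xi=0$ and $L\phi=-4\chi$.

By (4.9), the field determines $\xi$ up to a phase. Since $\Delta^\dagger$ is surjective, the kernel and cokernel of $\xi^\dagger$ are isomorphic to those of $\hat x^\dagger$. This operator is a bounded perturbation of $k'$ copies of $\bar e_\mu x^\mu$, so
$$|\mathrm{ind}\,\xi|=k'.$$
The size of the data is therefore an invariant of the field.

The data of Section 4.3 have size $\dim V$ and generate the same field. Hence $k'=\dim V$, and $\chi$ is a normalized basis of $V$. Equations (4.8) and (4.10) now recover $(S,T)$ up to $U(k')$. The phase of $\xi$ is absorbed by the centre of this group. ∎

### 4.5 Proof of Theorem 2 ($\zeta=0$)

For $U(1)$ data, the second equation of (4.2) forces $J$ to vanish on the subspace generated from $I$ by $B_1,B_2$ [15, Ch. 2]. The trace of the first equation over this subspace gives $I=0$. Its full trace then gives $J=0$.

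Thus $\nabla\xi=0$. It follows that $\xi^\dagger\xi=1$, and that $1-\xi\xi^\dagger$ is a finite-rank projection commuting with $X$. On its range the $X_\mu$ are Hermitian matrices with ASD commutators. Such matrices commute, because $\epsilon_{\mu\nu\rho\sigma}\mathrm{tr}\big([X_\mu,X_\nu][X_\rho,X_\sigma]\big)=0$. The same applies to the $T_\mu$ in any ADHM data with $\zeta=0$.

Consequently
$$X\simeq p\oplus\mathrm{diag}(\omega t_1,\dots,\omega t_n),\qquad t_i\in\mathbb R^4.$$
This is the shift-operator solution [17], which is the ADHM field with $S=0$ and $T=\mathrm{diag}(t_i)$. The $\omega t_i$ are the joint eigenvalues of $X$, so the data are unique up to $U(n)$. ∎

## 5 Anti-Self-Dual Fields of Infinite Action

We now prove Theorem 3. In this section $\theta$ is ASD.

### 5.1 $U(1)$ fields

Take points $a_j\to\infty$ and put $X=p\oplus\mathrm{diag}(a_j)$ on $\mathcal H_0\oplus\ell^2$. The second summand has index zero, so this is a $U(1)$ field. Its field strength $0\oplus(-\omega)$ is ASD, and $F-\beta$ is not Hilbert–Schmidt for any constant $\beta$. This proves (a).

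### 5.2 $U(2)$ fields

We use an infinite version of the NC 't Hooft data [18], with sizes $\lambda_j=2^j\lambda$ and centres $a_j$ for $j\ge1$. Here $\lambda$ is large. Put $a_0=0$ and
$$\hat x_j=e_\mu(x-a_j)^\mu,\qquad r_j=\big((x-a_j)^2\big)^{1/2}.$$
Then $\hat x_j^\dagger\hat x_j=r_j^2$. Let $Z_j$ be the projection onto the one-dimensional kernel of $\hat x_j^\dagger$.

The product of a compact operator with a far translate of another is small. For any prescribed numbers $\delta_j>0$, we can therefore choose the centres successively so that
$$\lambda_l\|r_j^{-1}r_l^{-1}\|+\lambda_l\|r_j^{-1}\hat x_lr_l^{-2}\|+\|r_j^{-1}Z_l\|\le2^{-l}\delta_j\qquad(j\ge0,\ l\ge1,\ l\ne j).\tag{5.1}$$
We take $\delta_j\le\lambda_j^{-1}$ for $j\ge1$.

Let $\Delta$ be the closure of
$$(g_1,g_2,\dots)\mapsto\Big(\sum\lambda_jg_j;\ \hat x_1g_1,\hat x_2g_2,\dots\Big),$$
defined on finite sequences of Schwartz vectors in $\mathcal H_0\otimes\mathbb C^2$. Number the slots of the target $0,1,2,\dots$. Let $P$ be the projection onto $\ker\Delta^\dagger$, and put $X=PpP$.

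*The field strength is compact.* Let $E_j$ be the spectral projection of $r_j$ for $[0,\lambda_j]$. Then $\lambda_j\|(1-E_j)g_j\|\le\|\Delta g\|$. By (5.1),
$$\lambda_j\|E_jg_j\|\le\Big\|\sum\lambda_lg_l\Big\|+\sum_{l\ne j}2^{-l}\|r_lg_l\|\le2\|\Delta g\|.$$
Thus $\|g_j\|\le3\lambda_j^{-1}\|\Delta g\|$. Each $r_j^{-1}$ is compact, so $M^{-1}=(\Delta^\dagger\Delta)^{-1}$ is compact, with norm at most $3\lambda^{-2}$. It commutes with the $e_\mu$.

Translations change $\Delta$ by bounded operators, so $\|\partial^nP\|\le C_n\lambda^{-n}$. By (4.3), $F$ is smooth, compact and ASD, with $\|F\|\le C\lambda^{-2}$.

*Comparison with one instanton.* Let $P_0$ be the projection onto slot $0$. For $j\ge1$, let $P_j$ be the projection of the single instanton $(\lambda_j,a_j)$, acting in slots $0$ and $j$.

A vector in $\ker\Delta^\dagger$ has components $h_l=-\lambda_l\hat x_lr_l^{-2}h_0+Z_lh_l$, and its part in slots $0$ and $j$ lies in the range of $P_j$. Also
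$$P_j\Delta g=P_j\Big(\sum_{l\ne j}\lambda_lg_l;\,0,0,\dots\Big).$$
Use $P-P_j=(1-P_j)P-P_j(1-P)$, the bound $\|r_j^{-1}P_jr_j\|\le C$, and (5.1). We obtain
$$\|r_j^{-1}(P-P_j)\|\le C\delta_j.\tag{5.2}$$
The same formula for $h_l$ shows that $r_0^{-1}P$ is compact. Since $PpP\oplus(1-P)p(1-P)$ is a smooth bounded perturbation of $p$, it follows that $X$ is a field in the sense of Section 2.1.

*The gauge group is $U(2)$.* Since $F$ is small in norm, the gap argument of Lemma 2 applies at $y=0$. The index is therefore $\pm\dim\ker D_0$.

Compare $D_0$ with the flat Dirac operator in slot $0$, whose kernel has dimension two. By (5.2), $P$ maps the flat kernel almost isometrically to vectors on which $D_0$ is $O(\lambda^{-1})$. Likewise, $P_0$ maps $\ker D_0$ almost isometrically to vectors on which the flat operator is $O(\lambda^{-1})$. For large $\lambda$ and small $\delta_0$, the two spectral gaps give $\dim\ker D_0=2$.

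*The action is infinite.* The single instantons have charge one [7, 18]. Their field strengths $F_j$ therefore have a common Hilbert–Schmidt norm $c_0>0$. Choose finite-rank projections $R_j$ in slots $0$ and $j$, moving with $a_j$, such that $\|F_jR_j\|_2\ge c_0/2$.

Translate $a_j$ to the origin. By (5.2), $P\to P_j$ strongly as $\delta_j\to0$, uniformly in the other choices. The bounds on $\partial^2P$ give strong convergence of $\partial P$, and hence of $F$. We may therefore prescribe the $\delta_j$ so that $\|FR_j\|_2\ge c_0/4$ for every $j$.

Taking the centres far enough out also makes $R_j\to0$ strongly. If $F$ were Hilbert–Schmidt, $\|FR_j\|_2$ would tend to zero. This proves (b). ∎

## 6 Conclusion and Discussion

We have extended the $U(1)$ ADHM correspondence to all ASD fields whose field strength is small at infinity. The decay of $F-\beta$, the existence of a gauge at infinity and the finiteness of $k$ all follow from the equation. The results for ASD fields are collected below.

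| Gauge group | Condition at infinity | Result |
|---|---|---|
| $U(1)$ | $F$ compact | ADHM instanton of finite size $k$ |
| $U(1)$ | essential norm of $F$ below $\varepsilon_0$ | ADHM instanton in a constant ASD background |
| $U(1)$, $\zeta=0$ | $F$ bounded | infinite action occurs, whatever constant is subtracted |
| $U(2)$, $\zeta=0$ | $F$ compact | infinite action occurs |

For fixed $\beta$ and $k$, the space of $U(1)$ ADHM data modulo $U(k)$ is the Hilbert scheme of $k$ points on $\mathbb C^2$ when $\zeta\ne0$, and the $k$-th symmetric product when $\zeta=0$ [15]. By the formula of [7], $k$ is the instanton number relative to the background $\beta$.

We have not determined the optimal $\varepsilon_0$, and the examples of Section 5 are constructed only for $\zeta=0$.
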